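\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\Hol}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osh}{(\omega_{\mathrm{sh}})}
\newcommand{\orho}{(\omega_\rho)}

\title[Superharmonic majorants and the condition $(\Omega)$]{Superharmonic majorants and the condition $(\Omega)$ for weighted spaces of holomorphic functions}
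\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the condition $(\Omega)$ for the Fr\'echet space $\U_W(T)$ of holomorphic functions of rapid decay on a generalized strip $T$, with no hypothesis on the weight function system $W$. The criterion is a convexity inequality for superharmonic majorants of the weights. For systems that are stable under translation or under multiplication by constants, we reduce it to an explicit inequality involving the hyperbolic distance of $T$. This extends a theorem of Debrouwere and Van Boxstael, answers a question they left open, and shows that $(\Omega)$ can depend on the width of the strip. We also determine, for every $W$, when $\U_W(T)$ is non-trivial.
\end{abstract}

\maketitle

\section{Introduction}

The condition $(\Omega)$ is what the splitting theorem of Vogt and Wagner \cite{MV} requires of the kernel of a surjection between Fr\'echet spaces. For kernels consisting of holomorphic functions, it is the key to solving the Cauchy--Riemann equation with parameters \cite{DVB,Kruse} and to finding sequence space representations \cite{D,L12}. It is therefore useful to know exactly which weighted spaces of holomorphic functions have this property.

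We settle this question for the spaces introduced in \cite{DVV}. Let
\[
T=T^{F,G}=\{x+iy \mid -G(x)<y<F(x)\},
\]
where $F$ and $G$ are uniformly continuous, bounded, and bounded below by a positive constant. Let $W=(w_N)_{N\in\N}$ be a non-decreasing sequence of non-decreasing unbounded functions $[0,\infty)\to[0,\infty)$. The space $\U_W(T)$ consists of the holomorphic functions on $T$ all of whose derivatives are $O(e^{-w_N(|x|)})$ on $T^{aF,aG}$, for all $N$ and all $a\in(0,1)$.

Two earlier results are closest to ours. Debrouwere and Van Boxstael \cite[Theorem 3.2]{DVB} assume a doubling condition $(\alpha)$ and a nuclearity condition $(N)$ on $W$. They prove that a non-trivial $\U_W(T)$ satisfies $(\Omega)$ if and only if
\begin{equation}\tag{$\omega$}
\forall N\ \exists M\ge N\ \forall K\ge M\ \exists\theta\in(0,1),\,C>0:\quad (1-\theta)w_N+\theta w_K\le w_M+C .
\end{equation}
Together, $(\alpha)$ and $(\omega)$ force the weights to grow polynomially. Debrouwere \cite[Proposition 3.1]{D}, building on Langenbruch \cite{L12}, allows faster growth, but only for horizontal strips and for the systems $\tilde W_w=(Nw)_{N\in\N}$ with $\log t=o(w(t))$. He shows that $(\Omega)$ holds on the strip $|y|<b$ if $w(t+s)\le C_\mu e^{\mu s}(1+w(t))$ for all $\mu>\pi/(2b)$. Whether $\U_{\tilde W_w}(T)$ satisfies $(\Omega)$ on a general strip for weights such as $w(t)=e^{\sqrt t}$ is left open in \cite[Example 3.8]{DVB}.

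Our first main result (Theorem \ref{general}) characterizes $(\Omega)$ for every $T$ and every $W$. In this generality $(\omega)$ is neither sufficient nor necessary (Examples \ref{ex1} and \ref{ex2}). The correct condition is obtained by replacing both sides of $(\omega)$ with suitable superharmonic majorants.

Our second main result (Theorem \ref{explicit}) makes this criterion explicit when $W$ is stable under translation, which is much weaker than $(\alpha)$, or under multiplication by constants. Let $\rho$ be the hyperbolic distance of $T$. For such $W$, the space $\U_W(T)$ is non-trivial and satisfies $(\Omega)$ if and only if for each $N$ there is $M$ such that, for all $K$ and all $\kappa>1$,
\[
w_K(|u|)-w_N(|t|)\le C_{K,\kappa}\,e^{\kappa\rho(t,u)}\bigl(1+w_M(|t|)-w_N(|t|)\bigr),\qquad t,u\in\R .
\]
It follows that $(N)$ can be deleted from the theorem of \cite{DVB}, that the sufficient condition of \cite{D} is also necessary when the space is non-trivial, and that the question from \cite{DVB} has a positive answer. For the remaining systems our criterion is the potential theoretic one, and we do not claim an elementary reformulation of it.

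Along the way we decide when $\U_W(T)\ne\{0\}$ (Theorem \ref{nontrivial}). This is a variant of Watson's problem for strips \cite{MM}. Under $(\alpha)$ and $(N)$ it was solved in \cite[Theorem 3.1]{DVV}; see also \cite{DV}.

The proof in \cite{DVB} rests on translating a single rapidly decreasing entire function, and the one in \cite{D} on holomorphic cut-off functions. We use a different method. We assemble the superharmonic majorants into a plurisubharmonic function of $z$ and an auxiliary variable $\eta$, extend a given holomorphic function by the Ohsawa--Takegoshi theorem, and cut its Laurent series in $\eta$ into two parts. The idea that plurisubharmonic families of weights yield log-convexity of dual norms comes from Berndtsson and Lempert \cite{BL}. The family we use is of the Legendre transform type known from the theory of weak geodesics \cite{DR,NW}. Plurisubharmonic criteria for other splitting properties and invariants appear in \cite{A,L92}.

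Section \ref{sec-pre} collects the preliminaries, and Section \ref{sec-main} contains the main results, their corollaries and examples. The three theorems are proved in Sections \ref{sec-nt}, \ref{sec-gen} and \ref{sec-exp}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}
We write $z=x+iy$, $\N=\{1,2,\dots\}$ and $a_+=\max\{a,0\}$. The space of holomorphic functions on $D$ is $\Hol(D)$, and $dA$ is the area measure. Superharmonic functions are not identically $+\infty$, and $\inf\emptyset=+\infty$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the strip, on $W$, and on parameters such as $N,M,K,\theta,\kappa$, but not on the points or the holomorphic functions under consideration.

\subsection{Weighted spaces of holomorphic functions}
Let $\mathcal F(\R)$ be the set of uniformly continuous $F:\R\to(0,\infty)$ with $0<\inf F\le\sup F<\infty$. The sets $T^{F,G}$ with $F,G\in\mathcal F(\R)$ are called \emph{generalized strips}. For $b>0$ we put $T^b=\{z\mid |y|<b\}$.

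A \emph{weight function} is a non-decreasing unbounded function $w:[0,\infty)\to[0,\infty)$; continuity is not required. We extend it evenly to $\R$, and regard it as a function on $\C$ through $z\mapsto w(x)$. A \emph{weight function system} is a pointwise non-decreasing sequence $W=(w_N)_{N\in\N}$ of weight functions. Besides $(\omega)$, we consider the following conditions.
\begin{itemize}
\item[$(\alpha)$] $\forall N\ \exists M\ge N,\,C\ \forall t\ge0:\ w_N(2t)\le w_M(t)+C$.
\item[$(N)$] $\forall N\ \exists M\ge N:\ \int_0^\infty e^{w_N(t)-w_M(t)}\,dt<\infty$.
\item[$(\tau)$] $\forall N\ \exists M\ge N,\,C\ \forall t\ge0:\ w_N(t+1)\le w_M(t)+C$.
\item[$(\delta)$] $\forall N\ \exists M\ge N,\,C\ \forall t\ge0:\ 2w_N(t)\le w_M(t)+C$.
\end{itemize}
Note that $(\alpha)$ implies $(\tau)$, and that $\tilde W_w=(Nw)_{N\in\N}$ satisfies $(\delta)$ for every weight function $w$.

\emph{Throughout the paper, $T=T^{F,G}$ is an arbitrary generalized strip and $W$ is an arbitrary weight function system.} The Fr\'echet space $\U_W(T)$ consists of all $f\in\Hol(T)$ for which the seminorms
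\[
\sup_{z\in T^{aF,aG}}e^{w_N(x)}|f^{(k)}(z)|,\qquad N\in\N,\ k\ge0,\ a\in(0,1),
\]
are finite.

\subsection{Conformal geometry of generalized strips}
Let $\rho$ be the hyperbolic distance of $T$, with curvature $-1$. For $T=T^b$ and real $t,u$ we have $\rho(t,u)=\pi|t-u|/(2b)$. By the theorems of Schwarz and Koebe, the hyperbolic density of $T$ lies between $1/(2\dist(z,\partial T))$ and $2/\dist(z,\partial T)$.

Fix $h_0,h>0$ with $h_0\le F,G<h$. The function
\[
\sigma(z)=\tanh\frac{\pi z}{4h}
\]
maps $T^h$ conformally onto the unit disc, and $T$ onto a Jordan domain. By Carath\'eodory's theorem there is a conformal map $\zeta:T\to T^{\pi/2}$ such that $\re\zeta\to\pm\infty$ as $x\to\pm\infty$, and $\im\zeta$ has boundary values $\pi/2$ on the upper and $-\pi/2$ on the lower boundary curve. Put $\ell(t)=\re\zeta(t)$ for $t\in\R$.

The maximum principle for bounded harmonic functions gives
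\[
\im\zeta(z)\ge-\frac\pi2+\pi\,\frac{y+h_0}{h+h_0},\qquad z\in T,
\]
and a symmetric upper bound. Hence $b_0=\sup_{t\in\R}|\im\zeta(t)|<\pi/2$. We fix $b_0<b_1<b_2<\cdots$ with $b_N\to\pi/2$ and set
\[
D_N=\{z\in T\mid|\im\zeta(z)|<b_N\}.
\]

\begin{lemma}\label{geometry}
\begin{itemize}
\item[$(i)$] For real $t\le u$ we have $c(u-t)\le\rho(t,u)\le C(u-t)$ and $|\rho(t,u)-(\ell(u)-\ell(t))|\le C$.
\item[$(ii)$] Every $D_N$ is contained in some $T^{aF,aG}$ with $a<1$, and conversely.
\item[$(iii)$] For every $N$ we have $\sup_{z\in D_N}|\re\zeta(z)-\ell(x)|<\infty$, and there is $\varepsilon_N\in(0,1]$ with $D_N+\overline B(0,\varepsilon_N)\subseteq D_{N+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The first assertion follows from $T^{h_0}\subseteq T\subseteq T^h$. Since $b_0<\pi/2$, the points $\zeta(t)$ and $\ell(t)$ are at bounded hyperbolic distance in $T^{\pi/2}$. Therefore $\rho(t,u)-|\ell(u)-\ell(t)|$ is bounded. For large $L$, the function $\ell(u)-\ell(t)$ thus has no zero on the connected set $\{u-t\ge L\}$, so it is positive there. For $u-t\le L$ all terms are bounded.

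$(ii)$ By uniform continuity of $F$ and $G$, a subset of $T$ lies in some $T^{aF,aG}$ exactly when it has positive distance to $\partial T$. Integrating the hyperbolic density along vertical segments, we see that $\rho(z,x)$ is bounded on $T^{aF,aG}$. So this set lies in some $D_N$. Conversely, $\ell$ is surjective, so the points of $D_N$ are at bounded hyperbolic distance from $\R$. As $\log\dist(\cdot,\partial T)$ is $2$-Lipschitz with respect to $\rho$, we get $\dist(D_N,\partial T)>0$.

$(iii)$ We have $|\re\zeta(z)-\ell(x)|\le\rho(z,x)$, which is bounded on $D_N$ by the proof of $(ii)$. The second assertion follows from $|\zeta'(z)|\le2/\dist(z,\partial T)$.
\end{proof}

In particular,
\begin{equation}\label{additive}
\rho(t_1,t_2)+\rho(t_2,t_3)\le\rho(t_1,t_3)+C,\qquad t_1\le t_2\le t_3 .
\end{equation}
For $f\in\Hol(D_N)$ we define
\[
\|f\|_N=\max_{0\le k\le N}\sup_{z\in D_N}e^{w_N(x)}|f^{(k)}(z)|,\qquad
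\|f\|_{2,N}=\Bigl(\int_{D_N}|f|^2e^{2w_N}dA\Bigr)^{1/2}.
\]
Let $X_N$ be the Banach space of those $f$ with $\|f\|_N<\infty$, let $B_N$ be its closed unit ball, and let $U_N=B_N\cap\U_W(T)$. We regard $X_{N+1}$ as a subspace of $X_N$ by restriction. By Lemma \ref{geometry}$(ii)$, the norms $\|\cdot\|_N$ generate the topology of $\U_W(T)=\bigcap_NX_N$.

\subsection{The condition $(\Omega)$ and an extension theorem}
We use $(\Omega)$ in the following form \cite[Lemma 29.13]{MV}:
\begin{equation}\label{Omega}
\forall N\ \exists M\ge N\ \forall K\ge M\ \exists p,C>0\ \forall r\ge1:\quad U_M\subseteq r^{-1}U_N+Cr^pU_K .
\end{equation}
The next lemma is a special case of \cite[Lemma 3.7]{D}.

\begin{lemma}\label{ML}
If \eqref{Omega} holds with $B_N,B_M,B_K$ in place of $U_N,U_M,U_K$, then $\U_W(T)$ satisfies $(\Omega)$.
\end{lemma}

\begin{proof}
Write $M=M(N)$. Let $g_0\in X_{M(K)}$ and $r\ge1$. By hypothesis we can successively choose $g_{j+1}\in X_{M(K+j+1)}$ with $\|g_{j+1}-g_j\|_{K+j}\le2^{-j-1}/r$. The limit $g$ lies in $\U_W(T)$, and $\|g-g_0\|_K\le1/r$.

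Given $f\in U_{M(N)}$ and $K\ge M(N)$, apply this to some $g_0\in Cr^pB_{M(K)}$ with $\|f-g_0\|_N\le1/r$. Then $\|f-g\|_N\le2/r$ and $\|g\|_K\le Cr^p+1$.
\end{proof}

We also need the Ohsawa--Takegoshi theorem \cite{OT}, in the form given in \cite[Theorem 1]{Blocki}.

\begin{theorem}\label{OT}
Let $\mathcal D\subseteq\{\eta\in\C\mid|\eta-\eta_0|<R\}\times\C^{d}$, $d\in\{0,1\}$, be a pseudoconvex domain, and let $\Phi$ be plurisubharmonic on $\mathcal D$. Every holomorphic function $f$ on $\mathcal D'=\mathcal D\cap\{\eta=\eta_0\}$ has an extension $H\in\Hol(\mathcal D)$ with
\[
\int_{\mathcal D}|H|^2e^{-2\Phi}\le\pi R^2\int_{\mathcal D'}|f|^2e^{-2\Phi}.
\]
The integrals are taken with respect to Lebesgue measure. For $d=0$ the last one means $|f(\eta_0)|^2e^{-2\Phi(\eta_0)}$.
\end{theorem}

\section{Main results}\label{sec-main}

\subsection{Arbitrary weight function systems}
For $s\ge0$ and $z_0\in D_N$ we set
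\[
R_{N,s}(z_0)=\inf\{v(z_0)\mid v\text{ is superharmonic and }v(z)\ge w_N(|x|+s)\text{ on }D_N\}.
\]
Let $N\le K$ and $\theta\in(0,1)$. A pair $(v,\lambda)$ is \emph{$(N,K,\theta)$-admissible} if $\lambda\ge0$, $v$ is superharmonic on $D_K$, and
\[
v\ge w_N+\theta\lambda\ \text{ on }D_N,\qquad v\ge w_K-(1-\theta)\lambda\ \text{ on }D_K .
\]
For $z_0\in D_N$, let $I^\theta_{N,K}(z_0)$ be the infimum of $v(z_0)$ over all such pairs. Without the requirement of superharmonicity, this infimum would be $(1-\theta)w_N+\theta w_K$. The following condition is thus a superharmonic analogue of $(\omega)$.

\begin{definition}
We say that $W$ satisfies $\osh$ on $T$ if
\begin{gather*}
\forall N\ \exists M\ge N\ \forall K\ge M\ \exists\theta\in(0,1),\,C>0:\\
I^\theta_{N,K}(z)\le R_{M,s}(z)+M\log(1/s)+C,\qquad\forall z\in D_N,\ s\in(0,1].
\end{gather*}
\end{definition}

The parameter $s$ accounts for the derivatives in the definition of $\U_W(T)$; see Lemmas \ref{upper} and \ref{lower}.

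\begin{theorem}\label{general}
Let $T$ be a generalized strip and let $W$ be a weight function system. Then $\U_W(T)$ satisfies $(\Omega)$ if and only if $W$ satisfies $\osh$ on $T$.
\end{theorem}

In particular, $\osh$ does not depend on the choice of $\zeta$ and $(b_N)$. The next result tells when the space is non-trivial.

\begin{theorem}\label{nontrivial}
Let $T$ be a generalized strip and let $W$ be a weight function system. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\U_W(T)\ne\{0\}$.
\item[$(ii)$] For every $N$, the function $w_N$ has a superharmonic majorant on $D_N$.
\item[$(iii)$] For all $N$ and $\kappa>1$ there is $C$ such that $w_N(t)\le Ce^{\kappa\rho(0,t)}$ for all $t\in\R$.
\end{itemize}
\end{theorem}

\subsection{An explicit criterion}

\begin{definition}
We say that $W$ satisfies $\orho$ on $T$ if
\begin{gather*}
\forall N\ \exists M\ge N\ \forall K\ge M,\ \kappa>1\ \exists C>0:\\
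w_K(u)-w_N(t)\le Ce^{\kappa\rho(t,u)}\bigl(1+w_M(t)-w_N(t)\bigr),\qquad\forall t,u\in\R .
\end{gather*}
\end{definition}

The case $u=t$ of this condition is equivalent to $(\omega)$. The case $t=0$ is equivalent to Theorem \ref{nontrivial}$(iii)$.

\begin{theorem}\label{explicit}
Let $T$ be a generalized strip and let $W$ satisfy $(\tau)$ or $(\delta)$. Then $\U_W(T)$ is non-trivial and satisfies $(\Omega)$ if and only if $W$ satisfies $\orho$ on $T$.
\end{theorem}

We first recover \cite[Theorem 3.2]{DVB}, now without $(N)$. The corollary applies to the system $(w(N\,\cdot))_{N\in\N}$ for every weight function $w$.

\begin{corollary}\label{alpha}
Let $W$ satisfy $(\alpha)$. Then $\U_W(T)$ is non-trivial and satisfies $(\Omega)$ if and only if $W$ satisfies $(\omega)$.
\end{corollary}

\begin{proof}
It suffices to show that $(\alpha)$ and $(\omega)$ imply $\orho$. Given $N$, choose $M$ by $(\omega)$. Using $(\alpha)$, we get for every $K\ge M$
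\[
w_K(2t)-w_N(t)\le C\bigl(1+w_M(t)-w_N(t)\bigr).
\]
This is the required inequality when $|u|\le2|t|$. It also gives $w_K(2t)\le C(1+w_K(t))$, so $w_K$ grows polynomially. That settles the case $|u|>2|t|$, in which $\rho(t,u)\ge c|u|$.
\end{proof}

For a weight function $w$ we define the index
\[
\beta(w)=\inf\Bigl\{\mu>0\Bigm|\sup_{t,s\ge0}\frac{e^{-\mu s}w(t+s)}{1+w(t)}<\infty\Bigr\}\in[0,\infty].
\]

\begin{corollary}\label{single}
Let $w$ be any weight function. Then $\U_{\tilde W_w}(T)$ is non-trivial and satisfies $(\Omega)$ if and only if for every $\kappa>1$ there is $C$ such that
\[
w(u)\le Ce^{\kappa\rho(t,u)}(1+w(t)),\qquad\forall t,u\in\R.
\]
For $T=T^b$ this means $\beta(w)\le\pi/(2b)$. It holds for all generalized strips if and only if $\beta(w)=0$.
\end{corollary}

\begin{proof}
The system $\tilde W_w$ satisfies $(\delta)$. The displayed condition implies $\orho$ with $M=N+1$, and it follows from $\orho$ with $N=1$. For the last two statements, use the formula for $\rho$ on $T^b$ and Lemma \ref{geometry}$(i)$.
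\end{proof}

\begin{example}
Suppose that $w(t)=\exp(t^a(\log(e+t))^b)$ for large $t$, where either $0<a<1$ and $b\in\R$, or $a=0$ and $b>1$. Then $(\log w)'\to0$, so $\beta(w)=0$. Hence $\U_{\tilde W_w}(T)$ satisfies $(\Omega)$ for every generalized strip $T$. This answers the question in \cite[Example 3.8]{DVB}.
\end{example}

\begin{example}[$(\omega)$ is not sufficient]\label{ex1}
Let $\mu>0$, $E=\bigcup_{j\ge1}[e^{j^2},e^{j^2}+j]$, and
\[
w(t)=(1+t)\exp\bigl(\mu\,|E\cap[0,t]|\bigr).
\]
Then $1+t\le w(t)\le(1+t)^{1+\mu}$. So $\tilde W_w$ satisfies $(N)$ and $(\omega)$, and $\U_{\tilde W_w}(T)\ne\{0\}$ for every $T$. We have $w(t+s)\le(1+s)e^{\mu s}w(t)$ and $w(e^{j^2}+j)\ge e^{\mu j}w(e^{j^2})$, whence $\beta(w)=\mu$. Thus $\U_{\tilde W_w}(T^b)$ satisfies $(\Omega)$ if and only if $b\le\pi/(2\mu)$.
\end{example}

\begin{example}[$(\omega)$ is not necessary]\label{ex2}
The system $w_N(t)=t^2+(\log\log(e^e+t))^N$ violates $(\omega)$. If $f\in\U_W(T^b)$, then integrating $f^{(k)}$ $k$ times along horizontal half-lines gives $f(z)=O(e^{-x^2}(1+|x|)^{-k})$ on each narrower strip, for every $k$. By Cauchy's estimates, $e^{z^2}f\in\U_{\tilde W_w}(T^b)$ with $w(t)=\log(1+t)$. Conversely, multiplication by $e^{-z^2}$ maps the latter space continuously into $\U_W(T^b)$. The two spaces are therefore isomorphic, and $\U_W(T^b)$ satisfies $(\Omega)$ by Corollary \ref{single}. In particular, the hypothesis of Theorem \ref{explicit} cannot simply be dropped.
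\end{example}

\section{Proof of Theorem \ref{nontrivial}}\label{sec-nt}

The first two lemmas of this section will be used again in Section \ref{sec-exp}.

\begin{lemma}\label{barrier}
\begin{itemize}
\item[$(i)$] For every $\kappa>1$ there are $K_0$, $L>0$ and $c\in(0,1)$ such that, for all $K\ge K_0$ and $0\le t\le u$,
\[
R_{K,0}(t)\ge\bigl(1-ce^{-\kappa\rho(t,u)}\bigr)w_K((t-L)_+)+ce^{-\kappa\rho(t,u)}w_K(u).
\]
The symmetric statement holds on the negative half-line.
\item[$(ii)$] For every $M$ there are $\kappa_0>1$ and $C$ such that, for all $t,m\in\R$,
\[
R_{M,1}(t)\le m+C\sup_{u\in\R}e^{-\kappa_0\rho(t,u)}\bigl(w_M(|u|+1)-m\bigr)_+ .
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Choose $K_0\ge2$ such that $\mu=\pi/(2b_{K_0-1})\le\kappa$. By Lemma \ref{geometry} there is $L$ with the following properties, for all $t\le u$. Put $\xi_-=\ell(t)-1$ and $\xi_+=\ell(u)+L$. Then $\xi_+\ge\ell(t)+1$, and for $z\in D_{K_0}$
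\[
\re\zeta(z)\ge\xi_-\ \Rightarrow\ x\ge t-L,\qquad\re\zeta(z)\ge\xi_+\ \Rightarrow\ x\ge u .
\]
Let $v\ge w_K$ be superharmonic on $D_K$, and let $m=w_K((t-L)_+)$. On the rectangle $\xi_-\le\re\xi\le\xi_+$, $|\im\xi|\le b_{K_0-1}$, we have $v\circ\zeta^{-1}\ge m$. On its right side we have $v\circ\zeta^{-1}\ge w_K(u)$. By the minimum principle,
\[
v(\zeta^{-1}(\xi))\ge m+(w_K(u)-m)\cos(\mu\im\xi)\frac{\sinh(\mu(\re\xi-\xi_-))}{\sinh(\mu(\xi_+-\xi_-))}
\]
on the rectangle. Take $\xi=\zeta(t)$. Then $\cos(\mu\im\xi)\ge\cos(\mu b_0)>0$, and the quotient is at least $ce^{-\kappa\rho(t,u)}$ by Lemma \ref{geometry}$(i)$.

$(ii)$ Choose $\kappa_0>1$ with $\kappa_0b_M<\pi/2$. The harmonic function $v_0(z)=\re\cosh(\kappa_0(\zeta(z)-\ell(t)))$ satisfies $v_0(t)\le1$. By Lemma \ref{geometry}, $v_0(z)\ge ce^{\kappa_0\rho(t,x)}$ on $D_M$. If the supremum $S$ in the statement is finite, then $m+(S/c)v_0$ majorizes $w_M(|x|+1)$ on $D_M$.
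\end{proof}

The next construction is a version of the classical use of proximate orders.

\begin{lemma}\label{growth}
Let $\gamma_n:[0,\infty)\to[0,\infty)$, $n\in\N$, be non-decreasing, with $\gamma_n(r)=O(e^{\kappa r})$ for all $\kappa>1$. There is an entire function $q$ such that, for all $n\in\N$, $b<\pi/2$ and $a,\epsilon>0$,
\[
\epsilon\re q(\xi)\ge\gamma_n(|\re\xi|+a)\qquad\text{for all $\xi\in T^b$ with $|\re\xi|$ large enough.}
\]
In particular, $\re q$ is bounded below on each such $T^b$.
\end{lemma}

\begin{proof}
Choose $C_j\ge j$ such that $j\gamma_n(r+j)\le\exp((1+1/j)r+C_j)$ for all $n\le j$ and $r\ge0$. Put
\[
p_0(t)=\min_{j\in\N}\bigl((1+1/j)|t|+C_j\bigr),\qquad t\in\R.
\]
The minimizing indices tend to infinity as $|t|\to\infty$. Hence $\gamma_n(|t|+a)=o(e^{p_0(t)})$ for all $n$ and $a$. Moreover, $p_0$ is $2$-Lipschitz, and $p_0(t+u)-p_0(t)\to\pm u$ as $t\to\pm\infty$. The entire function $p(\xi)=\pi^{-1/2}\int_\R p_0(u)e^{-(\xi-u)^2}du$ satisfies
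\[
p(t+iy)-p_0(t)\mp iy=\pi^{-1/2}\int_\R\bigl(p_0(t+u)-p_0(t)\mp u\bigr)e^{-(iy-u)^2}du .
\]
By dominated convergence this tends to $0$ as $t\to\pm\infty$, uniformly for $|y|\le\pi/2$. So $q=e^p$ satisfies $\re q(t+iy)=e^{p_0(t)}(\cos y+o(1))$, which proves the lemma.
\end{proof}

\begin{lemma}\label{multiplier}
Assume statement $(iii)$ of Theorem \ref{nontrivial}. There is $Q\in\Hol(T)$ such that $\re Q$ is bounded below on every $D_N$ and, for all $N\in\N$ and $\epsilon>0$,
\[
\|e^{-\epsilon Q}\varphi\|_N\le C_{N,\epsilon}\sup_{D_{N+1}}|\varphi|,\qquad\forall\varphi\in\Hol(D_{N+1}).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{growth} to $\gamma_N(r)=\sup\{w_N(|t|+1)\mid|\ell(t)|\le r\}$, and set $Q=q\circ\zeta$. By Lemma \ref{geometry}, $\epsilon\re Q(z)\ge w_N(|x|+1)-C_{N,\epsilon}$ on $D_{N+1}$. Now use Cauchy's estimates on discs of radius $\varepsilon_N\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontrivial}]
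$(i)\Rightarrow(ii)$ For $0\ne f\in\U_W(T)$, the function $\log(\|f\|_N/|f|)$ is such a majorant.

$(ii)\Rightarrow(iii)$ Given $N$ and $\kappa$, take $K\ge\max\{N,K_0\}$, with $K_0$ from Lemma \ref{barrier}$(i)$. A superharmonic function is infinite only on a polar set, so $R_{K,0}(t)<\infty$ for some $t\ge0$. The lemma gives $w_N(u)\le Ce^{\kappa\rho(t,u)}$ for $u\ge t$. The negative half-line is treated in the same way.

$(iii)\Rightarrow(i)$ By Lemma \ref{multiplier}, $e^{-Q}\in\U_W(T)$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec-gen}

We first estimate the norms of the point evaluations. We then prove the two implications separately.

\subsection{Outward shifts and point evaluations}
Since $W$ need not be stable under translation, we only shift functions in the direction in which the weights increase. Put
\[
E_sf(z)=f(z+s\sigma(z)),\qquad s\ge0.
\]
On $T^h$ we have $|\sigma|<1$, and all derivatives of $\sigma$ are bounded. Moreover, $\sigma(z)\to\pm1$ uniformly as $x\to\pm\infty$. Consequently, for $z\in T^h$ and $0\le s\le1$,
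\begin{equation}\label{outward}
w_N(|x|+s/4)\le w_N(\re z')+C\qquad\text{if }|z'-z-s\sigma(z)|\le s/4 .
\end{equation}
Indeed, for large $|x|$ we have $|\re z'|\ge|x|+s/4$, and for the remaining $x$ the left-hand side is bounded.

\begin{lemma}\label{smoothing}
For $0<s\le\varepsilon_N/2$ and $f\in\Hol(D_{N+1})$,
\[
\|E_sf\|_N\le Cs^{-N-1}\|f\|_{2,N+1},\qquad\|f-E_sf\|_N\le Cs\|f\|_{N+1}.
\]
\end{lemma}

\begin{proof}
For $z\in D_N$, the disc $B$ with centre $z+s\sigma(z)$ and radius $s/4$ lies in $D_{N+1}$. The $k$th derivative of $f$ at its centre is at most $Cs^{-k-1}\|f\|_{L^2(B)}$ in modulus. Together with \eqref{outward} and the chain rule, this gives the first inequality. The second follows from $E_sf-f=\int_0^s\sigma E_t(f')\,dt$ and \eqref{outward}.
\end{proof}

\begin{lemma}\label{upper}
For all $f\in B_{M+1}$ and $z\in D_M$,
\[
|f(z)|\le C\sup_{0<s\le1}s^Me^{-R_{M,s}(z)}.
\]
\end{lemma}

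\begin{proof}
Let $m=M+1$. Choose $c_1,\dots,c_m$ such that $\sum_kc_kP(k)=P(0)$ for all polynomials $P$ of degree less than $m$. Put $A_s=\sum_kc_kE_{ks}$ and $s_j=2^{-j}\varepsilon_M/m$. Define
\[
f_0=A_{s_0}f,\qquad f_j=A_{s_j}f-A_{2s_j}f\quad(j\ge1).
\]
These functions are holomorphic on $D_M$, and $f=\sum_{j\ge0}f_j$ pointwise.

Let $j\ge1$. Then $f_j(z)$ is a linear combination of values of $t\mapsto f(z+t\sigma(z))$ at points of $[s_j,2ms_j]$. Its coefficients do not depend on $j$, and it annihilates polynomials of degree less than $m$. Taylor's formula at $t=s_j$ and \eqref{outward} yield
\[
|f_j(z)|\le Cs_j^m\sup_{s_j\le t\le2ms_j}|f^{(m)}(z+t\sigma(z))|\le Cs_j^me^{-w_M(|x|+s_j/4)} .
\]
For $j=0$ the final bound follows directly from \eqref{outward}. Unless $f_j=0$, the function $\log(Cs_j^m/|f_j|)$ is thus a superharmonic majorant of $w_M(|x|+s_j/4)$ on $D_M$. Hence $|f_j|\le Cs_j^{M+1}\exp(-R_{M,s_j/4})$. It remains to sum over $j$.
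\end{proof}

\begin{lemma}\label{lower}
Suppose that $\U_W(T)\ne\{0\}$. For all $z_0\in D_M$ and $s\in(0,1]$,
\[
\sup_{f\in U_M}|f(z_0)|\ge c\,s^{M+1}e^{-R_{M+3,s}(z_0)} .
\]
\end{lemma}

\begin{proof}
Let $v\ge w_{M+3}(|x|+s)$ be superharmonic on $D_{M+3}$, with $v(z_0)<\infty$. Write $z_0=x_0+iy_0$. The map $\eta(z)=\sigma(z-x_0)-\sigma(iy_0)$ is conformal from $D_{M+3}$ into the disc $|\eta|<2$, with $\eta(z_0)=0$ and $|\eta'(z_0)|\ge\pi/(4h)$. Apply Theorem \ref{OT} on its image, with $d=0$ and $\Phi=-v\circ\eta^{-1}$, and put $g=(H\circ\eta)\eta'$. After normalization, we obtain $g\in\Hol(D_{M+3})$ with
\[
g(z_0)=e^{-v(z_0)},\qquad\int_{D_{M+3}}|g|^2e^{2v}dA\le C .
\]
For $z\in D_{M+2}$ we have $v\ge w_M(x)$ on the disc $B(z,\varepsilon_{M+2}s)$. By Cauchy's estimates, $g$ is bounded on $D_{M+2}$ and $\|g\|_M\le Cs^{-M-1}$.

We now approximate $g$ by elements of $\U_W(T)$. The functions
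\[
g_n(z)=\sqrt{n/\pi}\int_\R g(\zeta^{-1}(t))\,e^{-n(\zeta(z)-t)^2}dt
\]
are bounded and holomorphic on $T$. For $z\in D_{M+1}$, moving the line of integration gives
\[
g_n(z)=\sqrt{n/\pi}\int_\R g(\zeta^{-1}(\zeta(z)+t))\,e^{-nt^2}dt .
\]
Since $g\circ\zeta^{-1}$ is uniformly continuous on $T^{b_{M+1}}$, we have $g_n\to g$ uniformly on $D_{M+1}$.

Let $Q$ be as in Lemma \ref{multiplier}, and let $0<\epsilon\le1$. Then $e^{-\epsilon Q}g_n\in\U_W(T)$, and $\|e^{-\epsilon Q}(g_n-g)\|_M\to0$ as $n\to\infty$. The functions $e^{-\epsilon Q}$ are bounded on $D_{M+1}$ uniformly in $\epsilon$, so their derivatives of order at most $M$ are uniformly bounded on $D_M$. Thus $\|e^{-\epsilon Q}g\|_M\le Cs^{-M-1}$, with $C$ independent of $\epsilon$. Letting $n\to\infty$ and then $\epsilon\to0$, we get $\sup_{f\in U_M}|f(z_0)|\ge cs^{M+1}e^{-v(z_0)}$.
\end{proof}

\subsection{Sufficiency of the condition $\osh$}
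The main step turns a pointwise bound into a decomposition.

\begin{proposition}\label{split}
Let $2\le n\le K$ and $\theta\in(0,1)$. There are $p,C>0$ with the following property. Suppose that $f\in\Hol(D_n)$ satisfies $|f|\le|\varphi|\exp(-I^\theta_{n,K})$ on $D_n$, where $\|\varphi\|_{L^2(D_n)}\le1$. Then for every $r\ge1$ there are $g\in\Hol(D_{n-1})$ and $\tilde g\in\Hol(D_K)$ such that $f=g+\tilde g$ on $D_{n-1}$ and
\[
\|g\|_{2,n-1}\le C/r,\qquad\|\tilde g\|_{2,K}\le Cr^p .
\]
\end{proposition}

\begin{proof}
If there is no $(n,K,\theta)$-admissible pair, then $f=0$. So assume that there is one. Choose $A\ge2$ with $b_{n-1}+(b_n-b_{n-1})A\ge b_K$, and set
\[
\mathcal D=\bigl\{(\eta,z)\bigm|1<|\eta|<e^{A+1},\ z\in D_K,\ |\im\zeta(z)|<b_{n-1}+(b_n-b_{n-1})\log|\eta|\bigr\}.
\]
This domain is pseudoconvex, being a sublevel set of a plurisubharmonic function on a product of planar domains. It contains
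\[
\{1<|\eta|<e^{A+1}\}\times D_{n-1}\qquad\text{and}\qquad\{e^A<|\eta|<e^{A+1}\}\times D_K .
\]
If $(\eta,z)\in\mathcal D$ and $|\eta|\le e$, then $z\in D_n$.

On $\mathcal D$ we define
\[
\Phi_0(\eta,z)=\sup\bigl\{\lambda(\theta-\log|\eta|)-v(z)\bigm|(v,\lambda)\text{ is $(n,K,\theta)$-admissible}\bigr\}.
\]
Since $\lambda\ge0$, admissibility gives
\begin{equation}\label{Phi}
\Phi_0(\eta,z)\le-w_n(x)\ \text{ if }z\in D_n,\qquad\Phi_0(\eta,z)\le-w_K(x)\ \text{ if }|\eta|\ge e .
\end{equation}
In particular $\Phi_0\le0$ on $\mathcal D$, so its upper semicontinuous regularization $\Phi$ is plurisubharmonic. The weights have at most countably many discontinuities, so $\Phi$ satisfies \eqref{Phi} almost everywhere. Also, $\Phi(e^\theta,\cdot)\ge\Phi_0(e^\theta,\cdot)=-I^\theta_{n,K}$.

By Theorem \ref{OT}, there is $H\in\Hol(\mathcal D)$ with $H(e^\theta,\cdot)=f$ and $\int_{\mathcal D}|H|^2e^{-2\Phi}\le C$. Consider the Laurent coefficients
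\[
H_j(z)=\frac1{2\pi i}\int_{|\eta|=e^{A+1/2}}H(\eta,z)\eta^{-j-1}d\eta,\qquad j\in\mathbb Z .
\]
They are holomorphic on $D_K$. With $f_j=e^{j\theta}H_j$, we have $f=\sum_{j\in\mathbb Z}f_j$ on $D_{n-1}$. Parseval's identity and \eqref{Phi} give
\[
\|H_j\|_{2,n-1}^2\int_{1<|\eta|<e^{\theta/2}}|\eta|^{2j}dA\le C,\qquad
\|H_j\|_{2,K}^2\int_{e^A<|\eta|<e^{A+1}}|\eta|^{2j}dA\le C .
\]
For $j<0$ it follows that
\[
\|f_j\|_{2,n-1}\le Ce^{-|j|\theta/2},\qquad\|f_j\|_{2,K}\le Ce^{|j|(A+1)} .
\]
For $j\ge0$ we get $\|f_j\|_{2,K}\le Ce^{-j(A-\theta)}\le Ce^{-j}$. Let $k=\lceil2\theta^{-1}\log r\rceil$. Then $g=\sum_{j<-k}f_j$ and $\tilde g=\sum_{j\ge-k}f_j$ satisfy the conclusion, with $p=2(A+1)/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (sufficiency)]
Fix $N$, put $n=N+2$, and let $M\ge n$ correspond to $n$ in $\osh$. Let $K\ge M+1$, and let $\theta$ correspond to $K+1$. Take $f\in B_{M+1}$. By Lemma \ref{upper} and $\osh$,
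\[
|f|\le C\exp(-I^\theta_{n,K+1})\qquad\text{on }D_n .
\]

We localize $f$ in order to obtain square integrability. Let
\[
\psi_j(z)=\pi^{-1/2}e^{(z-j)^2/2}\int_j^{j+1}e^{-(z-t)^2}dt,\qquad j\in\mathbb Z .
\]
Then $\psi_j=\psi_0(\cdot-j)$, all derivatives of $\psi_0$ have Gaussian decay on $T^h$, and
\[
\sum_{j\in\mathbb Z}e^{-(z-j)^2/2}\psi_j(z)=1.
\]
Hence $\|\psi_jf\|_{N+1}\le C$ and $\|\psi_j\|_{L^2(D_n)}\le C$, uniformly in $j$.

Let $r\ge1$. Proposition \ref{split}, applied with $K+1$ and $r^{N+2}$, gives $\psi_jf=g_j+\tilde g_j$ on $D_{N+1}$, where
\[
\|g_j\|_{2,N+1}\le Cr^{-N-2},\qquad\|\tilde g_j\|_{2,K+1}\le Cr^{p(N+2)} .
\]
Put $s=\min\{\varepsilon_N,\varepsilon_K\}/(2r)$. On $D_N$ we have $\psi_jf=k_j+\tilde k_j$, with
\[
k_j=\psi_jf-E_s(\psi_jf)+E_sg_j,\qquad\tilde k_j=E_s\tilde g_j .
\]
By Lemma \ref{smoothing}, $\|k_j\|_N\le C/r$ and $\|\tilde k_j\|_K\le Cr^{p'}$, where $p'=K+1+p(N+2)$. All constants are independent of $j$, $r$ and $f$.

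For each fixed order of differentiation, the moduli of the derivatives of $e^{-(z-j)^2/2}$ have a bounded sum over $j$ on $T^h$. Therefore
\[
f=\sum_je^{-(z-j)^2/2}k_j+\sum_je^{-(z-j)^2/2}\tilde k_j\in Cr^{-1}B_N+Cr^{p'}B_K .
\]
After rescaling $r$, Lemma \ref{ML} yields $(\Omega)$.
\end{proof}

\subsection{Necessity of the condition $\osh$}

\begin{proof}[Proof of Theorem \ref{general} (necessity)]
If $\U_W(T)=\{0\}$, then Theorem \ref{nontrivial} shows that $R_{M,s}\equiv+\infty$ for all large $M$ and all $s$, so $\osh$ holds. Suppose now that $\U_W(T)$ is non-trivial and satisfies \eqref{Omega}. Let $N,M,K,p$ be as there, and put $\theta=1/(2p+2)$.

Let $f\in U_M$. For $j\ge0$ choose $g_j\in Ce^{pj}U_K$ with $\|f-g_j\|_N\le e^{-j}$. Put $f_0=g_0$ and $f_j=g_j-g_{j-1}$ for $j\ge1$. Then $f=\sum_jf_j$ on $D_N$ and, for some $C_1$ independent of $f$ and $j$,
\[
\|f_j\|_N\le C_1e^{-j},\qquad\|f_j\|_K\le C_1e^{pj}.
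\]
If $f_j\ne0$, the superharmonic function $v_j=\log(C_1/|f_j|)-j/2$ satisfies
\[
v_j\ge w_N+j/2\ \text{ on }D_N,\qquad v_j\ge w_K-(p+1/2)j\ \text{ on }D_K.
\]
Thus $(v_j,(p+1)j)$ is $(N,K,\theta)$-admissible, and $|f_j|\le C_1e^{-j/2}\exp(-I^\theta_{N,K})$ on $D_N$. Summing over $j$, we find that $|f|\le C\exp(-I^\theta_{N,K})$ on $D_N$ for all $f\in U_M$. By Lemma \ref{lower},
\[
I^\theta_{N,K}(z)\le R_{M+3,s}(z)+(M+1)\log(1/s)+C,\qquad z\in D_N,\ s\in(0,1].
\]
This gives $\osh$, with $M+3$ in place of $M$.
\end{proof}

\section{Proof of Theorem \ref{explicit}}\label{sec-exp}

\subsection{Sufficiency of the condition $\orho$}
We verify $\osh$ by constructing harmonic majorants.

\begin{proof}[Proof of Theorem \ref{explicit} (sufficiency)]
Assume $\orho$. The case $t=0$ and Theorem \ref{nontrivial} show that $\U_W(T)\ne\{0\}$. The case $u=t+1$ gives $w_N(t+1)\le C(1+w_M(t))$ for $t\ge0$, so $(\delta)$ implies $(\tau)$. Hence $(\tau)$ holds under either hypothesis.

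Fix $N$, let $M$ be as in $\orho$, and put $\Delta(t)=1+w_M(t)-w_N(t)\ge1$. We claim that for all $K$ and $\kappa>1$
\begin{equation}\label{triple}
w_K(x)-w_N(t)\le Ce^{\kappa\rho(x_0,x)}\Delta(t)
\end{equation}
whenever $x,t\in\R$ and $x_0$ lies between $0$ and $t$. By symmetry we may take $t\ge0$. There are three cases.
\begin{itemize}
\item If $|x|\le t$, use $w_K(x)\le w_K(t)$ and $\orho$ with $u=t$.
\item If $x>t$, use $\orho$ with $u=x$, and \eqref{additive}.
\item If $x<-t$, use $w_K(x)\le Ce^{\kappa\rho(0,x)}$ and \eqref{additive}.
\end{itemize}

Let $\gamma_K(r)$ be the supremum of $(w_K(x)-w_N(t))_+/\Delta(t)$ over all such triples $(x,x_0,t)$ with $|\ell(x)-\ell(x_0)|\le r$. By \eqref{triple} and Lemma \ref{geometry}$(i)$, Lemma \ref{growth} applies to $(\gamma_K)_{K\in\N}$ and provides an entire function $q$. For $z_0\in D_N$ with real part $x_0$, consider the harmonic function
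\[
q_{z_0}(z)=\re q(\zeta(z)-\ell(x_0)),\qquad z\in T.
\]
All constants chosen below are independent of $z_0$.

The function $\re q$ is bounded below on $T^{b_N}$, and $\zeta(z_0)-\ell(x_0)$ stays in a bounded set. So there is $\epsilon>0$ with
\[
\epsilon q_{z_0}\ge-1/4\ \text{ on }D_N,\qquad\epsilon q_{z_0}(z_0)\le1/2 .
\]
By Lemmas \ref{geometry} and \ref{growth}, for each $K\ge N$ there is $L_K>0$ such that
\begin{equation}\label{far}
\epsilon q_{z_0}(z)\ge\gamma_K(|\ell(x)-\ell(x_0)|),\qquad z\in D_K,\ |x-x_0|\ge L_K .
\end{equation}
For $z\in D_K$ with $|x-x_0|\le L_K$, both sides are bounded. Hence there is $C_K>0$ with
\begin{equation}\label{all}
\epsilon q_{z_0}(z)\ge\gamma_K(|\ell(x)-\ell(x_0)|)-C_K,\qquad z\in D_K .
\end{equation}

Put $t=x_0+L_N$ if $x_0\ge0$, and $t=x_0-L_N$ otherwise. Define
\[
v=w_N(t)+\Delta(t)\bigl(\tfrac12+\epsilon q_{z_0}\bigr).
\]
Then $v\ge w_N+\Delta(t)/4$ on $D_N$. For $|x|\le|t|$ this follows from the choice of $\epsilon$. For $|x|>|t|$ we have $|x-x_0|\ge L_N$, and it follows from \eqref{far}. By \eqref{all}, we also have $v\ge w_K-C_K\Delta(t)$ on $D_K$. So $(v,\lambda)$ is $(N,K,\theta)$-admissible for
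\[
\theta=\frac1{1+4C_K},\qquad\lambda=\bigl(C_K+\tfrac14\bigr)\Delta(t).
\]
Finally, by $(\tau)$ there is $M'\ge M$, independent of $K$, such that for all $s\in(0,1]$
\[
I^\theta_{N,K}(z_0)\le v(z_0)\le1+w_M(|x_0|+L_N)\le w_{M'}(x_0)+C\le R_{M',s}(z_0)+C .
\]
Thus $\osh$ holds, and Theorem \ref{general} yields $(\Omega)$.
\end{proof}

\subsection{Necessity of the condition $\orho$}

\begin{proof}[Proof of Theorem \ref{explicit} (necessity)]
Suppose that $\U_W(T)$ is non-trivial and satisfies $(\Omega)$. Then $\osh$ and Theorem \ref{nontrivial}$(iii)$ hold. Fix $N$, and let $M$ be as in $\osh$. We work with $t\ge0$; the case $t\le0$ is symmetric.

Put $m(t)=w_N(t)$ if $W$ satisfies $(\tau)$, and $m(t)=0$ otherwise. In both cases $0\le m\le w_N$, and for each $L>0$ there is $K'$ with
\begin{equation}\label{base}
m(t)\le w_{K'}((t-L)_+)+C,\qquad t\ge0 .
\end{equation}
For $K\ge M$ and $\kappa>1$ we define
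\[
J_{K,\kappa}(t)=1+\sup_{u\ge t}e^{-\kappa\rho(t,u)}\bigl(w_K(u)-m(t)\bigr).
\]
This quantity is at least $1$, and it is finite by Theorem \ref{nontrivial}$(iii)$. We compare these functions in three steps.

First, if $(v,\lambda)$ is $(N,K,\theta)$-admissible, then $R_{K,0}\le v+(1-\theta)\lambda$ and $w_N\le v-\theta\lambda$ on $D_N$. Hence $\theta R_{K,0}+(1-\theta)w_N\le I^\theta_{N,K}$. Condition $\osh$ with $s=1$ now gives, for every $K\ge M$,
\begin{equation}\label{step1}
R_{K,0}(t)-m(t)\le C\bigl(1+R_{M,1}(t)-m(t)\bigr).
\end{equation}

Second, let $K\ge M$ and $\kappa>1$. Take $K_0$ and $L$ from Lemma \ref{barrier}$(i)$, and choose $K'\ge\max\{K,K_0\}$ satisfying \eqref{base}. For $u\ge t$, that lemma gives
\[
R_{K',0}(t)-m(t)\ge-C+ce^{-\kappa\rho(t,u)}\bigl(w_K(u)-m(t)\bigr).
\]
Therefore
\begin{equation}\label{step2}
J_{K,\kappa}(t)\le C\bigl(1+R_{K',0}(t)-m(t)\bigr).
\end{equation}

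Third, let $\kappa_0>1$ be as in Lemma \ref{barrier}$(ii)$. Then
\begin{equation}\label{step3}
R_{M,1}(t)-m(t)\le CJ_{M,\kappa_0}(t).
\end{equation}
Indeed, consider the supremum in that lemma. The terms with $u\ge t$ are at most $CJ_{M,\kappa_0}(t)$, because $\rho(t,u+1)\le\rho(t,u)+C$. The terms with $|u|\le t$ are at most $w_M(t+1)-m(t)\le CJ_{M,\kappa_0}(t)$. The terms with $u<-t$ are bounded, by Theorem \ref{nontrivial}$(iii)$ and \eqref{additive}.

Combining \eqref{step1} (for $K'$), \eqref{step2} and \eqref{step3}, we obtain
\begin{equation}\label{compare}
J_{K,\kappa}(t)\le C_{K,\kappa}\,J_{M,\kappa_0}(t),\qquad t\ge0,\ K\ge M,\ \kappa>1 .
\end{equation}
We apply this with $K=M$ and a fixed $\kappa_1\in(1,\kappa_0)$. If $L_0$ is large enough, then for all $u\ge t+L_0$
\[
e^{-\kappa_0\rho(t,u)}\bigl(w_M(u)-m(t)\bigr)\le e^{-(\kappa_0-\kappa_1)cL_0}J_{M,\kappa_1}(t)\le\tfrac12J_{M,\kappa_0}(t).
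\]
Since $J_{M,\kappa_0}(t)$ is finite, it follows that $J_{M,\kappa_0}(t)\le2(1+w_M(t+L_0)-m(t))$. Inserting this in \eqref{compare}, we get for all $K\ge M$ and $\kappa>1$
\begin{equation}\label{final}
w_K(u)-m(t)\le Ce^{\kappa\rho(t,u)}\bigl(1+w_M(t+L_0)-m(t)\bigr),\qquad0\le t\le u .
\end{equation}
Here $L_0$ does not depend on $K$ or $\kappa$.

Suppose that $(\tau)$ fails. Then $m=0$ and $(\delta)$ holds. Taking $u=t+L_0+1$ in \eqref{final} gives $w_N(t+1)\le C(1+w_M(t))$ for $t\ge L_0$. As $N$ was arbitrary, $(\delta)$ now implies $(\tau)$, a contradiction.

So $(\tau)$ holds and $m=w_N$. Choose $M'\ge M$ with $w_M(t+L_0)\le w_{M'}(t)+C$. Then \eqref{final} gives the inequality in $\orho$, with $M'$ in place of $M$, for $0\le t\le u$. By symmetry, after enlarging $M'$, it also holds for $u\le t\le0$. The case $|u|\le|t|$ follows from the case $u=t$. If $t$ and $u$ have opposite signs, the inequality follows from Theorem \ref{nontrivial}$(iii)$ and \eqref{additive}. Hence $W$ satisfies $\orho$.
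\end{proof}

\end{document}
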